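\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ques}[prop]{Question}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{rema}[prop]{Remark}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\Qbar{\overline{\mathbb Q}}
\def\cE{{\mathcal E}}
\def\cJ{{\mathcal J}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}
\def\mm{{\mathbf m}}
\def\SL{\mathrm{SL}}

\title{Zariski dense rational points on Dolgachev surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
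Campana's Conjecture predicts that rational points are potentially dense on Dolgachev surfaces, the simply connected surfaces of Kodaira dimension $1$ with $p_g=0$. We construct a Dolgachev surface over $\bQ$ whose $\bQ$-points are Zariski dense. To our knowledge, no example over any number field was known. We also show that the surfaces with potentially dense rational points are analytically dense in their parameter space for twenty types of Dolgachev surfaces. The same holds in every geometric genus for special elliptic surfaces over $\bP^1$ of minimal period whose multiplicities are at most $7$, with the possible exception of the type $(2,3,5)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Campana's Conjecture describes in geometric terms the varieties that have many rational points. For a variety $X$ over a number field $k$, rational points are called \emph{potentially dense} if $X(k')$ is Zariski dense for some finite extension $k'/k$. We are concerned with elliptic surfaces $X\to\bP^1$. These are always smooth, projective and relatively minimal, with $\chi(\cO_X)\geq1$. They need not have a section.

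For such surfaces the conjecture depends only on the multiple fibers.

\begin{defi}
The \emph{type} of $X\to\bP^1$ is the list $\mm=(m_1,\dots,m_r)$ of the multiplicities of its geometric multiple fibers. The type is \emph{special} if
\[
\sum_{i=1}^r\Bigl(1-\frac1{m_i}\Bigr)\leq2 .
\]
A \emph{Dolgachev surface} is an elliptic surface with $\chi(\cO_X)=1$ and of type $(p,q)$, where $p,q\geq2$ are coprime.
\end{defi}

\begin{conj}[Campana \cite{Cam04}, for elliptic surfaces]\label{conj}
Rational points on an elliptic surface $X\to\bP^1$ over a number field are potentially dense if and only if its type is special.
\end{conj}

If the type is not special, then an \'etale cover of $X$ maps onto a curve of genus at least $2$, and the theorems of Chevalley--Weil and Faltings show that rational points are not dense. See \cite{CSS97}, where this is worked out for double fibers. The other direction is open. Potential density is known for the following surfaces:
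\begin{enumerate}[(1)]
\item rational elliptic surfaces;
\item Enriques surfaces \cite{BT98};
\item elliptic K3 surfaces \cite{BT00};
\item elliptic surfaces with a non-torsion multisection of genus at most $1$ \cite{BT99,BT00}.
\end{enumerate}

Surfaces of Kodaira dimension $1$ with a section of infinite order are easy to write down, and multiple fibers can sometimes be removed by an \'etale cover. Neither remark helps for a Dolgachev surface. It is simply connected, every multisection has degree divisible by $pq$, and the canonical class is positive on every multisection. This suggests the following test of Conjecture \ref{conj}.

\begin{ques}\label{ques}
Is there a Dolgachev surface over a number field with Zariski dense rational points? If so, how are such surfaces distributed in moduli?
\end{ques}

We have not found an example in the literature. Our first result gives one over $\bQ$.

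\begin{theo}\label{thm1}
Let $E$ be the elliptic curve
\[
y^2=x^3-108\bigl(4-t(t+1)^2\bigr)^2
\]
over $\bQ(t)$. There is an explicit torsor under $E$ whose relatively minimal model $X\to\bP^1_\bQ$ has the following properties.
\begin{enumerate}[\upshape(1)]
\item $X$ is a Dolgachev surface of type $(2,3)$, with its multiple fibers over $t=0$ and $t=\infty$.
\item $X(\bQ)$ is Zariski dense in $X$.
\end{enumerate}
\end{theo}

For the second half of Question \ref{ques} we allow any special type $\mm$ with $r\geq1$ and any value $n\geq1$ of $\chi(\cO_X)$. Put $N=\mathrm{lcm}(m_1,\dots,m_r)$. The \emph{period} of $X$ is the order of its generic fiber in the Weil--Ch\^atelet group. It is a multiple of $N$, and we call it \emph{minimal} if it equals $N$. In Section \ref{secM} we define a nonempty complex manifold $\cM_{n,\mm}$. It parametrizes the surfaces of type $\mm$ and minimal period whose Jacobian has $12n$ nodal fibers and is smooth at the positions of the multiple fibers. When $n=1$ the period is always minimal.

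We attach a finite group $G$ to each special type as follows.
\begin{equation}\label{table}
\begin{array}{c|c|c|c|c|c}
\mm & r\leq2,\ \text{or}\ \sum(1-1/m_i)=2 & (2,2,m) & (2,3,3) & (2,3,4) & (2,3,5)\\ \hline
G & \bZ/N & \text{dihedral of order }2m & A_4 & S_4 & A_5
\end{array}
\end{equation}
For a positive integer $M$ with prime factorization $\prod\ell^{e_\ell}$, set $c(M)=\sum(\ell^{e_\ell}-1)$.

\begin{theo}\label{thm2}
Let $n\geq1$, and let $\mm\neq(2,3,5)$ be a special type with $c(|G|)\leq10$. Then the points of $\cM_{n,\mm}$ whose surface has a model over a number field with Zariski dense rational points are dense in the analytic topology.
\end{theo}

\begin{rema}
The inequality $c(|G|)\leq10$ holds for every special type whose multiplicities are all at most $7$.
\end{rema}

In the simply connected case this gives the following.

\begin{coro}\label{cor}
Let $(p,q)$ be one of the twenty coprime pairs with $2\leq p<q$ and
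\[
pq\in\{6,10,12,14,15,18,20,21,24,28,30,35,42,60\}.
\]
For every $g\geq0$ there are simply connected surfaces of Kodaira dimension $1$, type $(p,q)$ and geometric genus $g$ over number fields with Zariski dense rational points. For $g=0$ they are analytically dense in the parameter space $\cM_{1,(p,q)}$ of Dolgachev surfaces.
\end{coro}

These results do not prove Conjecture \ref{conj} for every member of any of these families, and the number field in Theorem \ref{thm2} depends on the surface.

Both theorems are proved by making $X$ trivial after a fixed Galois base change of genus at most $1$. For Theorem \ref{thm2} we translate this into the existence of a Hodge class in a prescribed congruence class. We then use Green's density argument \cite{CHM88}, which was applied to elliptic surfaces by Cox \cite{Cox90} and has been combined with congruence conditions in \cite{Voi06,HPT18}. The infinitesimal computation uses the meromorphic $2$-forms introduced by Shepherd-Barron \cite{SB}. Park \cite{Par26} used Shepherd-Barron's work in a similar way to prove that Mordell--Weil rank jumps are dense among elliptic surfaces with a section. Here we may only deform the surface before the base change, and the new sections must kill a given torsor.

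Section 2 collects what we need about torsors and defines $\cM_{n,\mm}$. Section 3 contains the example of Theorem \ref{thm1}. Theorem \ref{thm2} and Corollary \ref{cor} are proved in Section 4, and Section 5 explains why the method stops at small multiplicities.

\section{Elliptic surfaces with multiple fibers}

\subsection{Torsors and multiple fibers}\label{secfacts}
Let $J\to\bP^1_\bC$ be an elliptic surface with a section and with $\chi(\cO_J)=n\geq1$. Let $E$ be its generic fiber, and put $K=\bC(t)$. A class $\alpha\in H^1(K,E)$ defines a torsor under $E$, and hence an elliptic surface $X\to\bP^1$. We use the following standard facts, for which see \cite{Dol81} and \cite[Chapters I and II]{FM94}.
\begin{enumerate}[(F1)]
\item The multiplicity of the fiber of $X$ over $z$ is the order of the image of $\alpha$ in $H^1(K_z,E)$, where $K_z$ is the completion of $K$ at $z$.
\item We have $\chi(\cO_X)=n$ and $p_g(X)=n-1$. The canonical class is numerically $\bigl(n-2+\sum(1-1/m_i)\bigr)F$, where $F$ is a general fiber.
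\item We have $\pi_1(X)=\langle\sigma_1,\dots,\sigma_r\mid\sigma_i^{m_i}=1,\ \sigma_1\cdots\sigma_r=1\rangle$.
\end{enumerate}
In particular, a surface of type $(p,q)$ with $p,q\geq2$ coprime is simply connected and has Kodaira dimension $1$.

Our rational points come from the simplest case of the multisection method of \cite{BT99}.

\begin{lemm}\label{lemdense}
Let $X\to\bP^1$ be an elliptic surface over a number field $k$, and let $E/k(t)$ be the Jacobian of its generic fiber. Let $C\to\bP^1$ be a cover by a smooth geometrically connected curve with $C(k)$ infinite. Suppose that the generic fiber of $X$ has a $k(C)$-point, and that $E(k(C))$ contains a point $P$ of infinite order. Then $X(k)$ is Zariski dense.
\end{lemm}
\begin{proof}
Let $Y\to C$ be a model of $E_{k(C)}$. The multiples of $P$ are infinitely many distinct curves on $Y$, each with infinitely many $k$-points. So $Y(k)$ is dense. The torsor is trivial over $k(C)$, so $Y$ is birational over $k$ to $X\times_{\bP^1}C$, which dominates $X$.
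\end{proof}

\subsection{Sections and Hodge classes}\label{sechodge}
Fix $n\geq1$ and distinct points $p_1,\dots,p_r\in\bP^1(\Qbar)$. Let $U\subset\bC^{10n+2}$ be the set of pairs $\beta=(a,b)$ of binary forms of degrees $4n$ and $6n$ such that $\Delta=4a^3+27b^2$ has $12n$ distinct zeros, none of which is a $p_i$. The forms $a$ and $b$ are then coprime. The equation $y^2=x^3+ax+b$ defines an elliptic surface $\pi:J_\beta\to\bP^1$ with $12n$ nodal fibers. We write $E$ for its generic fiber and put $\cV=R^1\pi_*\bZ$, a sheaf with general stalk $V\cong\bZ^2$.

Let $\Gamma$ be the fundamental group of the complement in $\bP^1$ of the zeros of $\Delta$ and the $p_i$. It is generated by loops $\gamma_j$ around the former and $\sigma_i$ around the latter, with the single relation
\begin{equation}\label{eqrel}
\gamma_1\cdots\gamma_{12n}\,\sigma_1\cdots\sigma_r=1.
\end{equation}
The $\sigma_i$ act trivially on $V$. By a theorem of Moishezon \cite{Moi77}, the monodromy group of an elliptic fibration over $\bP^1$ with $12n>0$ nodal fibers and no other singular fibers is $\SL_2(\bZ)$. Thus the normal subgroup $\Gamma_0\subset\Gamma$ generated by the $\gamma_j$ maps onto $\SL_2(\bZ)$. In particular,
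\begin{equation}\label{eqinv}
V_{\Gamma_0}=0\qquad\text{and}\qquad (V/mV)^{\Gamma_0}=0\quad\text{for all }m\geq1.
\end{equation}

Let $\phi:D\to\bP^1$ be a connected cover that is unramified outside the $p_i$. Then $Y=J_\beta\times_{\bP^1}D$ is a smooth elliptic surface whose singular fibers are nodal. The subgroup of $\Gamma$ corresponding to $D$ contains $\Gamma_0$. Put
\[
\Lambda(D)=H^1(D,\phi^*\cV).
\]
This group is torsion-free by \eqref{eqinv}. The Leray spectral sequence identifies $\Lambda(D)\otimes\bQ$ with the orthogonal complement of the zero section and a fiber in $H^2(Y,\bQ)$. If $\cJ$ is the sheaf of holomorphic sections of $\pi_Y:Y\to D$, then there is Kodaira's exact sequence
\begin{equation}\label{eqkod}
0\longrightarrow\phi^*\cV\longrightarrow R^1\pi_{Y*}\cO_Y\xrightarrow{\ \exp\ }\cJ\longrightarrow0 .
\end{equation}
The induced map $\Lambda(D)\to H^1(D,R^1\pi_{Y*}\cO_Y)=H^2(Y,\cO_Y)$ is the projection to the $(0,2)$-part; see \cite{Kod63,FM94}. We denote the boundary map of \eqref{eqkod} by $\partial:E(\bC(D))\to\Lambda(D)$.

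\begin{prop}\label{propkummer}
Let $m\geq1$.
\begin{enumerate}[\upshape(1)]
\item The group $\Lambda(D)/m\Lambda(D)$ is naturally the subgroup of $H^1(\bC(D),E[m])$ of classes that are locally trivial at every point of $D$.
\item Every class $\lambda\in\Lambda(D)$ of type $(1,1)$ equals $\partial P$ for some $P\in E(\bC(D))$, and $\lambda\bmod m$ is the Kummer class of $P$. In particular, $\lambda\bmod m$ maps to zero in $H^1(\bC(D),E)$.
\end{enumerate}
\end{prop}
\begin{proof}
The second cohomology group of a constructible sheaf on $D$ is the group of monodromy coinvariants of its general stalk. So $H^2(D,\phi^*\cV)=0$ by \eqref{eqinv}, and $\Lambda(D)/m\Lambda(D)=H^1(D,\phi^*\cV/m)$. By \eqref{eqkod} we have $\phi^*\cV/m\cong\cJ[m]$. Let $j:D^\circ\to D$ be the inclusion of the locus of smooth fibers. All fibers are irreducible, so $\cJ[m]=j_*j^*\cJ[m]$. Hence $H^1(D,\cJ[m])$ consists of the classes in $H^1(D^\circ,\cJ[m])$ that are trivial around each puncture. Moreover, $H^1(D^\circ,\cJ[m])$ is the group of Galois cohomology classes that are locally trivial on $D^\circ$. This proves (1).

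The first assertion of (2) follows from the cohomology sequence of \eqref{eqkod} and GAGA. For the second, the map $w\mapsto\exp(w/m)$ defines a morphism from \eqref{eqkod} to the Kummer sequence $0\to\cJ[m]\to\cJ\to\cJ\to0$ that is the identity on the last term.
\end{proof}

\subsection{The parameter space}\label{secM}
Let $\mm=(m_1,\dots,m_r)$ be a type and $N=\mathrm{lcm}(m_i)$. We treat a type $(m)$ as $(m,1)$, so that from now on $r\geq2$. For $r\leq3$ the choice of the points $p_i$ is immaterial. For $r=4$ our results hold for every algebraic value of their cross-ratio.

\begin{defi}
Let $\cM_{n,\mm}$ be the set of pairs $(\beta,\xi)$ with $\beta\in U$ and $\xi\in H^1(K,E[N])$, such that the localization of $\xi$ has order $m_i$ at $p_i$ and is trivial at all other points. We write $X_\xi$ for the elliptic surface defined by the image of $\xi$ in $H^1(K,E)$.
\end{defi}

Equivalently, $\xi$ is a class in $H^1(\Gamma,V/NV)$ that is trivial on each $\langle\gamma_j\rangle$ and has order $m_i$ on $\langle\sigma_i\rangle$. This description is topological, so it makes $\cM_{n,\mm}$ a finite covering space of $U$.

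\begin{prop}\label{propM}
The covering $\cM_{n,\mm}\to U$ is surjective. The surfaces $X_\xi$ over $\beta$ are exactly the elliptic surfaces of period $N$ with Jacobian $J_\beta$ whose fiber over $p_i$ has multiplicity $m_i$ and which have no other multiple fibers. If $n=1$, the condition on the period is automatic.
\end{prop}
\begin{proof}
Choose $v_i\in V/NV$ of order $m_i$. By \eqref{eqrel}, there is a cocycle with $\sigma_i\mapsto v_i$ and $\gamma_j\mapsto(\gamma_j-1)x_j$ if and only if
\[
\sum_j\gamma_1\cdots\gamma_{j-1}(\gamma_j-1)x_j+\sum_iv_i=0 .
\]
By induction on $j$, the subgroups $\gamma_1\cdots\gamma_{j-1}(\gamma_j-1)V$ have the same sum as the subgroups $(\gamma_j-1)V$. This sum is $V$ by \eqref{eqinv}. So the equation can be solved for the $x_j$, which proves surjectivity.

The fibers of $J_\beta$ are irreducible, so $E(K_z)$ is divisible for every $z$. Hence $H^1(K_z,E[m])\to H^1(K_z,E)$ is injective for all $m$. The second assertion now follows from (F1) and the Kummer sequence.

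Finally, let $n=1$ and let $\alpha\in H^1(K,E)$ have the given local orders. Then $N\alpha$ is locally trivial everywhere, so it lifts to an everywhere locally trivial class in $H^1(K,E[m])$ for some $m$. Every class in $\Lambda(\bP^1)$ has type $(1,1)$, since $p_g(J_\beta)=0$. Proposition \ref{propkummer} gives $N\alpha=0$.
\end{proof}

\section{Construction of the example}

We use the classical way of producing multiple fibers, in which a cyclic base change is twisted by a section of trace zero; compare \cite{HS11} for Enriques surfaces. To get coprime multiplicities, we need two such sections, each meeting the zero section over exactly one of the two branch points.

\subsection{Two sections}
Put
\[
A=\frac{(1-t)\bigl((1+t)^3-(1-t)\bigr)}{t},\qquad
B=\frac{(1-t)\bigl((1+t)^3+(1-t)\bigr)}{t}.
\]
Then
\begin{equation}\label{eqAB}
A=(1-t)(t^2+3t+4)=4-t(t+1)^2,\qquad B^2-A^2=\frac{4(1-t^2)^3}{t^2}.
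\end{equation}
The curve of Theorem \ref{thm1} is $E:y^2=x^3-108A^2$. It defines a rational elliptic surface whose only singular fibers are three fibers of type IV over the zeros of $A$. The fiber over $t=0$ is $y^2=x^3-1728$. In the coordinates $x/t^2$ and $y/t^3$, the fiber over $t=\infty$ is $y^2=x^3-108$.

\begin{lemm}\label{lempoints}
Let $s^2=t$ and $4u^3=t$, and put $w=s(t+1)$. Then
\[
P=\bigl(w^2+12,\ w^3-36w\bigr),\qquad
R=\Bigl(-\frac{3(1-t^2)}{u^2},\ 6\sqrt{-3}\,B\Bigr)
\]
are points of $E$. Over $t=0$, the point $P$ specializes to a point of order $2$ and $R$ specializes to the origin. Over $t=\infty$, the point $P$ specializes to the origin and $R$ specializes to a point of order $3$.
\end{lemm}
\begin{proof}
We have $A=4-w^2$, and
\[
(w^2+12)^3-108(4-w^2)^2=w^6-72w^4+1296w^2=(w^3-36w)^2 .
\]
Since $t^2=16u^6$, the cube of the first coordinate of $R$ is $-432(1-t^2)^3/t^2$. By \eqref{eqAB} this equals $-108B^2+108A^2$. So both points lie on $E$.

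Over $t=0$ the point $P$ becomes $(12,0)$, and the first coordinate of $R$ has a pole. Over $t=\infty$ the function $x(P)/t^2$ has a pole, and $R$ becomes the flex $(0,-6\sqrt{-3})$.
\end{proof}

\subsection{Galois action and the torsor}
The nontrivial automorphism of $\bQ(s)/\bQ(t)$ sends $P$ to $-P$. Assigning the value $P$ to this automorphism therefore defines a cocycle. Let $\alpha_2\in H^1(\bQ(t),E)$ be its class. It becomes trivial over $\bQ(s)$.

The Galois group of $\bQ(u,\sqrt{-3})/\bQ(t)$ is $\langle\sigma,\iota\mid\sigma^3=\iota^2=(\iota\sigma)^2=1\rangle$. Here $\sigma$ fixes $\sqrt{-3}$ and multiplies $u$ by a primitive cube root of unity, while $\iota$ fixes $u$ and changes the sign of $\sqrt{-3}$. The three points $R$, $\sigma R$ and $\sigma^2R$ are distinct and lie on a horizontal line. Hence
\[
R+\sigma R+\sigma^2R=0,\qquad\text{and also}\qquad\iota R=-R .
\]
We claim that $\sigma\mapsto\sigma^2R$, $\iota\mapsto0$ defines a cocycle. The relation $\sigma^3=1$ is respected by the first identity, and the relation $\iota^2=1$ is respected trivially. The value at $\iota\sigma$ is $\iota\sigma^2R=-\sigma R$. So the value at $(\iota\sigma)^2$ is $-\sigma R-\iota\sigma^2R=0$, as required. Let $\alpha_3\in H^1(\bQ(t),E)$ be the class of this cocycle. It becomes trivial over $\bQ(u)$, the fixed field of $\iota$.

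We define $X\to\bP^1_\bQ$ to be the relatively minimal model of the torsor with class $\alpha_2+\alpha_3$.

\subsection{The proof}
\begin{proof}[Proof of Theorem \ref{thm1}]
For (1) we may extend scalars to $\bC$. The extensions $\bC(s)$ and $\bC(u)$ of $K$ are unramified outside $0$ and $\infty$, so both classes are locally trivial at all other points.

Let $z\in\{0,\infty\}$, and let $L/K_z$ be the cyclic extension of degree $m$. The curve $E$ has good reduction $E_z$, and the kernel of $E(L)\to E_z(\bC)$ is uniquely divisible. So specialization gives an isomorphism
\[
H^1(L/K_z,E(L))\cong\mathrm{Hom}(\bZ/m,E_z(\bC)).
\]
The left side injects into $H^1(K_z,E)$ by inflation. By Lemma \ref{lempoints}, the local orders of $\alpha_2$ at $0$ and $\infty$ are $2$ and $1$, and those of $\alpha_3$ are $1$ and $3$. Now (1) follows from (F1) and (F2).

For (2), put $t=4v^6$. The field $\bQ(v)$ contains $s=2v^3$ and $u=v^2$, so it splits $\alpha_2+\alpha_3$. The point $P\in E(\bQ(v))$ is nonzero and specializes to the origin in a smooth fiber. It has infinite order, because such a specialization is injective on torsion in characteristic zero. Lemma \ref{lemdense} with $C=\bP^1_\bQ$ shows that $X(\bQ)$ is Zariski dense.
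\end{proof}

\section{Density in the parameter space}

Throughout this section $n$ and $\mm$ are as in Theorem \ref{thm2}.

\subsection{One base change for each prime}\label{seccovers}
There is a Galois cover $C\to\bP^1$ over $\Qbar$ with the group $G$ of \eqref{table}, unramified outside the $p_i$, whose ramification index over $p_i$ is divisible by $m_i$. It is one of the following.
\begin{enumerate}[(a)]
\item If $r=2$, it is the cyclic cover of degree $N$ that is totally ramified over $p_1$ and $p_2$.
\item If $\mm$ is $(2,2,m)$, $(2,3,3)$ or $(2,3,4)$, it is the quotient of $\bP^1$ by $G$.
\item If $\mm$ is $(2,3,6)$, $(2,4,4)$, $(3,3,3)$ or $(2,2,2,2)$, it is the quotient of an elliptic curve by an automorphism of order $6$, $4$, $3$ or $2$.
\end{enumerate}
The group $G$ is solvable. For a prime $\ell$ dividing $|G|$, let $d_\ell$ be the largest power of $\ell$ dividing $|G|$. By Hall's theorem \cite{Hal28}, $G$ has a subgroup $H_\ell$ of index $d_\ell$. Put
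\[
\phi_\ell:C_\ell=C/H_\ell\longrightarrow\bP^1 .
\]
The ramification indices of $\phi_\ell$ over $p_i$ have the form $[I:I\cap H_\ell]$, where $I\subset G$ is an inertia group over $p_i$. The order of $H_\ell$ is prime to $\ell$. So these indices are divisible by the $\ell$-part of $|I|$, and hence by the $\ell$-part of $m_i$.

For $\beta\in U$ put $Y_\ell=J_\beta\times_{\bP^1}C_\ell$. Let $W_\ell\subset H^2(Y_\ell,\bQ)$ be the kernel of the push-forward to $H^2(J_\beta,\bQ)$. There is an orthogonal decomposition
\begin{equation}\label{eqdec}
H^2(Y_\ell,\bQ)=\phi_\ell^*H^2(J_\beta,\bQ)\oplus W_\ell
\end{equation}
of variations of Hodge structure over $U$. The kernel $\Lambda_\ell^-$ of the trace map $\Lambda(C_\ell)\to\Lambda(\bP^1)$ is a lattice of full rank in $W_\ell$. We put
\[
W=\bigoplus_\ell W_\ell,\qquad\Lambda^-=\bigoplus_\ell\Lambda_\ell^-,\qquad h=\dim W^{2,0}.
\]

The holomorphic $2$-forms on $Y_\ell$ are the sections of $\omega_{C_\ell}\otimes\phi_\ell^*\cO(n)$. The trace map splits the direct image of this line bundle as $\omega_{\bP^1}(n)\oplus\cE_\ell$, and $W_\ell^{2,0}=H^0(\bP^1,\cE_\ell)$. By Riemann--Roch,
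\begin{equation}\label{eqh}
h=\sum_\ell\bigl((d_\ell-1)n+g(C_\ell)\bigr)=c(|G|)\,n+\sum_\ell g(C_\ell).
\end{equation}

\subsection{Lifting the torsor to an integral class}
Let $(\beta,\xi)\in\cM_{n,\mm}$. Write $N=\prod N_\ell$ and $\xi=\sum\xi_\ell$ for the primary decompositions, so that $\xi_\ell\in H^1(K,E[N_\ell])$. Note that $N_\ell$ divides $d_\ell$.

The localization of $\xi_\ell$ at $p_i$ is a homomorphism on the inertia group, and its order is the $\ell$-part of $m_i$. By Section \ref{seccovers}, the pull-back $\phi_\ell^*\xi_\ell$ is therefore locally trivial everywhere. By Proposition \ref{propkummer} we may regard it as an element of $\Lambda(C_\ell)/N_\ell\Lambda(C_\ell)$.

\begin{lemm}\label{lemlift}
There is a class $\mu_\ell\in\Lambda_\ell^-$ whose reduction modulo $N_\ell$ is $\phi_\ell^*\xi_\ell$.
\end{lemm}
\begin{proof}
We first show that $\mathrm{Tr}:\Lambda(C_\ell)\to\Lambda(\bP^1)$ is surjective. It is induced by the map of sheaves $\phi_{\ell*}\phi_\ell^*\cV\to\cV$. The cokernel of this map has finite support, so its $H^1$ vanishes. The general stalk of the kernel is $V^{\oplus(d_\ell-1)}$ as a $\Gamma_0$-module, so its $H^2$ vanishes by \eqref{eqinv}. These two facts give surjectivity on $H^1$.

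Now take any lift $\mu'\in\Lambda(C_\ell)$ of $\phi_\ell^*\xi_\ell$. The reduction of $\mathrm{Tr}\,\mu'$, viewed in $H^1(K,E[N_\ell])$, is $d_\ell\xi_\ell=0$. By Proposition \ref{propkummer}(1), $\mathrm{Tr}\,\mu'$ is divisible by $N_\ell$. So $\mathrm{Tr}\,\mu'=N_\ell\mathrm{Tr}\,\mu''$ for some $\mu''\in\Lambda(C_\ell)$, and we take $\mu_\ell=\mu'-N_\ell\mu''$.
\end{proof}

Our aim is now to move $\beta$ slightly so that some class in $\sum\mu_\ell+N\Lambda^-$ acquires type $(1,1)$.

\subsection{A residue computation}
Fix $\beta\in U$ and a prime $\ell$. Let $x\in C_\ell$ be a point with smooth fiber, and let $s$ be a coordinate on a small disc centered at $x$. Over this disc, and for all parameters near $\beta$, write the fibers of $Y_\ell$ as $\bC/(\bZ+\tau\bZ)$. Here $\tau$ is a holomorphic function of $s$ and of the parameter, pulled back from $\bP^1$. Define real fiber coordinates $\theta_1,\theta_2$ by $w=\theta_1+\tau\theta_2$, where $w$ is the coordinate on $\bC$. A holomorphic $2$-form on $Y_\ell$ is given over the disc by
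\[
\Omega=f(s)\,ds\wedge dw=f(s)\,ds\wedge(d\theta_1+\tau\,d\theta_2).
\]
A dot denotes the derivative along a tangent vector $(\dot a,\dot b)$ to $U$ at $\beta$. In particular, if $\Omega$ is extended to a holomorphic family of $2$-forms, then $\dot\Omega\in H^2(Y_\ell,\bC)$ is the derivative of its cohomology class.

The next lemma is a version of Shepherd-Barron's description of the derivative of the period map \cite{SB}. We prove it directly in the form we need.

\begin{lemm}\label{lemres}
Let $k\geq0$, and suppose that $\tau(s)=\tau(0)+O(s^{k+2})$ at the parameter $\beta$. Then there is a class $\lambda\in H^2(Y_\ell,\bC)$ such that
\[
\langle\lambda,\Omega\rangle=0,\qquad
\langle\lambda,\dot\Omega\rangle=\text{the coefficient of $s^k$ in }f(s)\,\dot\tau(s)
\]
for every holomorphic family of $2$-forms $\Omega$ and every tangent vector $(\dot a,\dot b)$.
\end{lemm}
\begin{proof}
Put $\tau_0=\tau(0)$. Since $H^1(C_\ell,\omega_{C_\ell}\otimes\phi_\ell^*\cO(n))=0$, there is a meromorphic $2$-form $\eta$ on $Y_\ell$ that is holomorphic outside the fiber over $x$ and has the local expression
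\[
\eta=\bigl(s^{-k-2}+\text{holomorphic}\bigr)\,ds\wedge(d\theta_1+\tau\,d\theta_2).
\]
Put $\psi=-\frac1{k+1}s^{-k-1}(d\theta_1+\tau_0\,d\theta_2)$. By the assumption on $\tau$, the form $\eta-d\psi$ is smooth across $s=0$. Let $\rho(s)$ be a smooth function with compact support in the disc that equals $1$ near $0$. Then
\[
\eta'=\eta-d(\rho\psi)
\]
is a smooth closed $2$-form on $Y_\ell$.

Choose a real path in $U$ with the given tangent vector. Trivialize the family of surfaces smoothly along this path, in such a way that $s,\theta_1,\theta_2$ are constant over a closed disc containing the support of $\rho$. This makes $\dot\Omega$ a closed $2$-form. Differentiating $\Omega\wedge\Omega=0$ shows that $\dot\Omega$ has no component of type $(0,2)$. Outside the disc $\eta'$ has type $(2,0)$, so both $\eta'\wedge\Omega$ and $\eta'\wedge\dot\Omega$ vanish there.

Over the disc, both $\Omega$ and $\dot\Omega$ have the form $\Theta=ds\wedge(f_1\,d\theta_1+f_2\,d\theta_2)$ with $f_1,f_2$ holomorphic in $s$. The forms $\eta$ and $d\psi$ are multiples of $ds$, so
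\[
\eta'\wedge\Theta=-d\rho\wedge\psi\wedge\Theta
=-\frac{f_2-\tau_0f_1}{(k+1)s^{k+1}}\;d\rho\wedge ds\wedge d\theta_1\wedge d\theta_2 .
\]
By Stokes' theorem, the integral of this form is a fixed nonzero constant times the coefficient of $s^k$ in $f_2-\tau_0f_1$. For $\Theta=\Omega$ this function is $f\cdot(\tau-\tau_0)$. For $\Theta=\dot\Omega$ it is $\dot f\cdot(\tau-\tau_0)+f\dot\tau$. Since $\tau-\tau_0=O(s^{k+2})$, a suitable multiple of the class of $\eta'$ has the required properties.
\end{proof}

To use the lemma we need the derivatives of $\tau$. The period ratio of the curve $y^2=x^3+ax+b$, as a local function on $\{(a,b)\in\bC^2:4a^3+27b^2\neq0\}$, is a submersion. It is constant along the vector field $4a\,\partial_a+6b\,\partial_b$. Hence
\begin{equation}\label{eqtau}
d\tau=(\text{a nowhere vanishing function})\cdot(2a\,db-3b\,da).
\end{equation}
For $\beta=(a,b)\in U$, let $\delta=2ab'-3a'b$, where the prime denotes $d/dt$. We view $\delta$ as a binary form of degree $10n-2$. Up to a constant it is the Jacobian determinant of $a$ and $b$. It does not vanish at the zeros of $\Delta$, because the $j$-invariant has simple poles there.

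\begin{lemm}\label{lemgen}
For $\beta$ in a dense open subset $U'\subset U$, the form $\delta$ has $10n-2$ distinct zeros, none of which is a $p_i$. For every $\beta\in U$, the map $(\dot a,\dot b)\mapsto2a\dot b-3b\dot a$ is onto the space of binary forms of degree $10n$.
\end{lemm}
\begin{proof}
If $a$ is squarefree, the linear system $\{2ab'-3a'b\}_b$ has no base point on $\bP^1$. So its general member is reduced and avoids the $p_i$. For the second assertion, the kernel is spanned by $(2a,3b)$, since $a$ and $b$ are coprime. The image therefore has dimension $10n+1$.
\end{proof}

\subsection{A nondegenerate class}

\begin{prop}\label{propnondeg}
For every $\beta\in U'$ there is a class $\lambda_0\in W\otimes\bR$ of type $(1,1)$ such that the linear map
\begin{equation}\label{eqmap}
T_\beta U\longrightarrow(W^{2,0})^\vee,\qquad
(\dot a,\dot b)\longmapsto\bigl(\Omega\mapsto\langle\lambda_0,\dot\Omega\rangle\bigr)
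\end{equation}
is surjective.
\end{prop}
\begin{proof}
Call a point $z\in\bP^1$ \emph{available for $\ell$} if it is a zero of $\delta$, or if it is one of the $p_i$ and $\phi_\ell$ is totally ramified over it.

\emph{Step 1.} Let $z$ be available for $\ell$, and let $\varepsilon$ be a linear form on the fiber of $\cE_\ell$ at $z$. We claim that there is a class $\lambda\in W_\ell\otimes\bC$ such that
\begin{equation}\label{eqstep}
\langle\lambda,\Omega\rangle=0,\qquad
\langle\lambda,\dot\Omega\rangle=\varepsilon(\Omega)\cdot(2a\dot b-3b\dot a)(z)
\end{equation}
for all families $\Omega$ in $W_\ell^{2,0}$. Here binary forms are evaluated at a fixed vector representing $z$.

Suppose that $z$ is a zero of $\delta$. Then $\phi_\ell$ is \'etale over $z$. By \eqref{eqtau}, Lemma \ref{lemres} applies with $k=0$ at each point $x$ over $z$. The form $\varepsilon$ is a linear combination of the values of $f$ at these points.

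Suppose instead that $\phi_\ell$ is totally ramified over $z$. Choose $s$ so that $s^{d_\ell}$ is a coordinate at $z$. Both $\tau$ and $\dot\tau$ are functions of $s^{d_\ell}$. So Lemma \ref{lemres} applies for $0\leq k\leq d_\ell-2$, and the coefficient of $s^k$ in $f\dot\tau$ is $\dot\tau(0)$ times the coefficient of $s^k$ in $f$. The forms $s^k\,ds\wedge dw$ with $0\leq k\leq d_\ell-2$ have trace zero and give a local frame of $\cE_\ell$. Hence $\varepsilon$ is a linear combination of these coefficients of $f$.

In either case, by \eqref{eqtau}, a linear combination of the classes from Lemma \ref{lemres} satisfies \eqref{eqstep}. So does its component in $W_\ell\otimes\bC$, because \eqref{eqdec} is orthogonal and locally constant. This proves the claim.

\emph{Step 2.} Write each $\cE_\ell$ as a direct sum of line bundles. To each summand $\cO(e)$ with $e\geq0$ we assign $e+1$ points that are available for $\ell$. This takes $h$ points in total. We check that they can all be chosen distinct.

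If $h\leq10n-2$, the zeros of $\delta$ suffice. By \eqref{eqh} this covers case (c) of Section \ref{seccovers}, where $h\leq3n+2$. In cases (a) and (b) we have $h=c(|G|)n$, and two possibilities remain.
\begin{itemize}
\item Suppose that $c(|G|)=9$ and $n=1$, so that one more point is needed. Then $|G|$ has an odd prime factor $\ell$. The group $G$ is cyclic, dihedral or $S_4$, and in each case $d_\ell$ divides the order of the inertia group over some $p_i$. Then $\phi_\ell$ is totally ramified over $p_i$, so $p_i$ is available for $\ell$.
\item Suppose that $c(|G|)=10$, so that two more points are needed. Since $c(M)$ is odd for even $M$, the order of $G$ is odd, and we are in case (a). Both $p_1$ and $p_2$ are then available for every $\ell$.
\end{itemize}

\emph{Step 3.} Let $z_1,\dots,z_h$ be the chosen points. Let $\varepsilon_i$ be the projection to the summand to which $z_i$ is assigned, followed by evaluation at $z_i$. A section of $\cO(e)$ with $e+1$ zeros vanishes. So $\varepsilon_1,\dots,\varepsilon_h$ form a basis of $(W^{2,0})^\vee$. Let $\lambda$ be the sum of the corresponding classes from Step 1. It is orthogonal to $W^{2,0}$, and the map \eqref{eqmap} formed with $\lambda$ is
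\[
(\dot a,\dot b)\longmapsto\sum_{i=1}^h(2a\dot b-3b\dot a)(z_i)\,\varepsilon_i .
\]
This is surjective by Lemma \ref{lemgen}, since $h\leq10n$.

The class $\lambda$ lies in $W^{2,0}\oplus W^{1,1}$. Its $(2,0)$-component pairs to zero with every $\dot\Omega$, since $\dot\Omega$ has no $(0,2)$-component. Thus the classes in $W^{1,1}$ for which \eqref{eqmap} is surjective form a nonempty Zariski open set. The real classes are Zariski dense in $W^{1,1}$, so this set contains a real class.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $(\beta_0,\xi)\in\cM_{n,\mm}$ with $\beta_0\in U'$. Such points are dense, so it is enough to approximate this one. Let $U_0\subset U$ be an arbitrarily small ball around $\beta_0$. Over $U_0$ we identify $\xi$, the lattices $\Lambda(C_\ell)$ and the space $W$ with their parallel transports. Let $\mu=\sum\mu_\ell\in\Lambda^-$ be given by Lemma \ref{lemlift}.

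\emph{Step 1: a Hodge class.} Choose a holomorphic frame $\Omega_1,\dots,\Omega_h$ of $W^{2,0}$ over $U_0$, and consider
\[
\Phi:U_0\times(W\otimes\bR)\longrightarrow\bC^h,\qquad
\Phi(\beta,\lambda)=\bigl(\langle\lambda,\Omega_i(\beta)\rangle\bigr)_i .
\]
A real class $\lambda$ has type $(1,1)$ at $\beta$ if and only if $\Phi(\beta,\lambda)=0$. Take $\lambda_0$ as in Proposition \ref{propnondeg}. It is nonzero because $h\geq1$. We have $\Phi(\beta_0,\lambda_0)=0$, and the derivative of $\Phi$ in $\beta$ is surjective at this point. By the implicit function theorem, every real class sufficiently close to $\lambda_0$ has type $(1,1)$ at some point of $U_0$.

For large integers $j$ the set $j^{-1}(\mu+N\Lambda^-)$ contains classes arbitrarily close to $\lambda_0$. So there are a point $\beta_1\in U_0$ and a nonzero class $\lambda=\sum\lambda_\ell\in\mu+N\Lambda^-$ that has type $(1,1)$ at $\beta_1$. By Proposition \ref{propkummer}, at $\beta_1$ there are sections $P_\ell$ of $Y_\ell\to C_\ell$ with $\partial P_\ell=\lambda_\ell$.

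\emph{Step 2: an algebraic parameter.} The tuples consisting of a point $\beta\in U$ and a section of each $Y_\ell\to C_\ell$ are the points of a scheme $T$ that is locally of finite type over $\Qbar$. Indeed, $T$ is open in a fiber product of relative Hilbert schemes. The set $T(\Qbar)$ is analytically dense in $T(\bC)$. The classes $\partial P_\ell$ depend only on the homotopy classes of the sections, so they are locally constant on $T(\bC)$. We may therefore assume that $\beta_1\in U_0$ and the $P_\ell$ are defined over $\Qbar$, and that still $\partial P_\ell=\lambda_\ell$.

\emph{Step 3: rational points.} The \'etale fundamental group of a curve over $\Qbar$ does not change under extension of scalars to $\bC$. So at $\beta_1$ the class $\xi$, and with it $X_\xi$, is defined over $\Qbar$. We have $\lambda_\ell\equiv\mu_\ell$ modulo $N_\ell$. By Proposition \ref{propkummer}(2), the class $\phi_\ell^*\xi_\ell$ is the Kummer class of $P_\ell$. This equality holds already over $\Qbar$, since $H^1(\Qbar(C_\ell),E[N_\ell])\to H^1(\bC(C_\ell),E[N_\ell])$ is injective.

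The curve $C$ dominates every $C_\ell$. Hence $\xi=\sum\xi_\ell$ maps to zero in $H^1(\Qbar(C),E)$, and the generic fiber of $X_\xi$ has a $\Qbar(C)$-point. Some $\lambda_\ell$ is nonzero, and the corresponding $P_\ell$ has infinite order because $\Lambda(C_\ell)$ is torsion-free. Choose a number field $k$ over which all these data are defined. Since $C$ has genus at most $1$, we may enlarge $k$ so that $C(k)$ is infinite. Then $X_\xi(k)$ is Zariski dense by Lemma \ref{lemdense}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For a coprime pair $(p,q)$ we have $|G|=pq$. The listed integers are exactly those $M$ with at least two prime factors and $c(M)\leq10$. Each of $30$, $42$ and $60$ gives three pairs, and each of the other eleven gives one. The space $\cM_{g+1,(p,q)}$ is nonempty by Proposition \ref{propM}. Now apply Theorem \ref{thm2} together with (F2) and (F3).
\end{proof}

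\section{Further remarks}

The number $10$ in Theorem \ref{thm2} comes from a count of parameters. An elliptic surface with a section and two marked fibers has $10n$ moduli, and we impose $c(N)n$ conditions on them. For cyclic base changes, the function $c$ is forced by the problem.

\begin{prop}\label{proprank}
Let $r=2$ and $\{p_1,p_2\}=\{0,\infty\}$, with arbitrary multiplicities, and let $(\beta,\xi)\in\cM_{n,\mm}$. If the generic fiber of $X_\xi$ has a point over $\bC(t^{1/N})$, then $E(\bC(t^{1/N}))$ has rank at least $c(N)$.
\end{prop}
\begin{proof}
The group $M=E(\bC(t^{1/N}))$ is torsion-free by \eqref{eqinv}. Let $\sigma$ generate the Galois group of $\bC(t^{1/N})/K$. The torsor is an element of order $N$ in
\[
H^1(\langle\sigma\rangle,M)=\ker(1+\sigma+\dots+\sigma^{N-1})/(\sigma-1)M .
\]
Let $Q\in M$ represent it, and let $f$ be the minimal polynomial of $\sigma$ on the subgroup generated by the conjugates of $Q$. Then $f$ is a product of distinct cyclotomic polynomials $\Phi_d$ with $d\mid N$ and $d>1$. Modulo $(\sigma-1)M$ we have $f(1)Q\equiv f(\sigma)Q=0$, so $N$ divides $f(1)$. The value $\Phi_d(1)$ is $\ell$ if $d$ is a power of a prime $\ell$, and is $1$ otherwise. Hence $\Phi_d$ divides $f$ for every prime power $d>1$ dividing $N$. The degrees of these factors add up to $c(N)$.
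\end{proof}

Extending Corollary \ref{cor} to all pairs $(p,q)$ by cyclic base change would therefore produce elliptic curves of arbitrarily large rank over $\bC(t)$. Whether such curves exist is a well-known question \cite[Question 14.3]{SS10}. The type $(2,3,5)$ is left out for a different reason. It satisfies $c(|G|)=9$, but $A_5$ has no subgroups of index $3$ or $4$, so the covers $C_3$ and $C_2$ of Section \ref{seccovers} do not exist.

\end{document}
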